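\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.2cm,top=3.2cm,right=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Sp}{\operatorname{Sp}}
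\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Relations among tautological forms]{The relations among tautological forms on moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rings of tautological differential forms on the moduli spaces of marked curves of genus $g$, for any number of markings, in all degrees up to $2g-2$. This range contains every degree in which the tautological ring of $\cM_g$ is non-zero. We show that in this range all relations among graph forms follow from the contraction rules and the vanishing of the $(g+1)$-st power of the Betti form. Equivalently, the tautological forms are the symplectic invariants of an explicit free algebra. This gives a closed formula for their dimensions.
\end{abstract}

\maketitle

\section{Introduction}

De Jong and van der Lugt \cite{JL} have lifted the tautological rings of the moduli spaces of curves to rings of differential forms. They proved that these rings are finite dimensional, computed them in degree two, and left open their structure in higher degrees. The purpose of this paper is to find all relations in these rings up to degree $2g-2$.

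\subsection{Tautological relations in Chow and cohomology}

Let $g\ge 3$. Write $\cM_g$ for the moduli stack of complex curves of genus $g$, and $\cC_g^r$ for the $r$-th fiber power of the universal curve. By a theorem of Looijenga \cite{Loo}, the tautological ring of $\cM_g$ vanishes in codimension larger than $g-2$. Finding all of its relations is a central problem. The Faber--Zagier relations are conjectured to be complete; according to Pixton \cite{Pix}, this is known for $g\le 23$ and $g=25$.

Two sources of relations are relevant here. Kawazumi and Morita \cite{KM} wrote tautological classes as symplectic contractions of twisted classes, and Morita \cite{Mor} used the unstable relations of symplectic invariant theory to produce relations among them; see also \cite{PTY}. Randal-Williams \cite{RW} obtained relations from the vanishing of the $(g+1)$-st power of the theta class on the universal Jacobian. Both sources are available at the level of forms. We will prove that at that level they are complete up to degree $2g-2$.

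\subsection{Relations among tautological forms} \label{sub:relations}

Let $h$ be the Chern form of $\mathcal O(\Delta)$ on $\cC_g^2$, for the metric given by the Arakelov--Green function. The rings of tautological forms $\tR^*(\cC_g^r)$ are generated from $h$ by wedge products, tautological pullbacks and fiber integrals. We write $h_{ij}$ for the pullback of $h$ along the coordinates $i,j$, where $i=j$ is allowed, and $\int_x$ for the integral over the coordinate $x$. We put $e_1^A=\int_x h_{xx}^2$.

A graph with $r$ marked vertices gives a form on $\cC_g^r$: take a factor $h_{ij}$ for each edge, and integrate over the unmarked vertices. These forms span $\tR^*(\cC_g^r)$ \cite[Theorem~9.1]{JL}. They obey the \emph{contraction rules} \cite[Proposition~11.3]{JL}, which remove an unmarked vertex $x$ by means of one of the identities
\begin{equation}\label{eq:rules}
\int_x 1=0,\quad \int_x h_{xi}=1,\quad \int_x h_{xi}h_{xj}=h_{ij},\quad \int_x h_{xx}=2-2g,\quad \int_x h_{xx}h_{xi}=h_{ii}.
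\end{equation}
Here $i,j\neq x$. Let $\cF_r$ be the real vector space on the isomorphism classes of $r$-marked graphs, modulo the contraction rules. We grade it by form degree. The graph operations of \cite[Sections~7 and~9]{JL} give the $\cF_r$ products, pullbacks and fiber integrals, compatible with the surjections $\cF_r\to\tR^*(\cC_g^r)$. In $\cF_r$ we set
\[
q_i=\frac{h_{ii}}{2g-2}+\frac{e_1^A}{2(2g-2)^2},\qquad \pi_{ij}=-h_{ij}-q_i-q_j .
\]
Let $\omega_0$ be the Betti form on the universal Jacobian. For $m\in\Z^r$ with sum $(2g-2)n$, let $F_m$ be the section $\sum m_ix_i-nK$ of the Jacobian over $\cC_g^r$. Then \cite[Corollary~6.2]{JL} reads
\begin{equation}\label{eq:betti}
2F_m^*\omega_0=\sum_{i,j}m_im_j\pi_{ij}.
\end{equation}
Since $\omega_0^{g+1}=0$, every coefficient of the polynomial
\begin{equation}\label{eq:theta}
\Bigl(\sum_{i,j}m_im_j\pi_{ij}\Bigr)^{g+1}\in\cF_r[m_1,\dots,m_r]
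\end{equation}
is a relation among forms \cite[Remark~6.3]{JL}. Let $\Theta_r\subset\cF_r$ be the smallest system of ideals that contains these coefficients and is stable under pullbacks and fiber integrals. We call its elements \emph{theta relations}.

\subsection{Statement of the main results}

Our first result says that there are no further relations up to degree $2g-2$.

\begin{mainthm}\label{thm:A}
Let $g\ge3$ and $r\ge0$. The map $\cF_r/\Theta_r\to\tR^*(\cC_g^r)$ is an isomorphism in all degrees $2d$ with $d\le g-1$.
\end{mainthm}

We deduce this from a description of the rings in terms of representation theory. Let $H$ be the standard representation of $G=\Sp_{2g}(\R)$, and let $U\subset\Lambda^3H$ be the kernel of the contraction $\Lambda^3H\to H$. The universal curve carries a canonical closed $1$-form $\eta$ with values in $H$, the differential of the Abel--Jacobi map in Betti coordinates. Write $\eta_i$ for its pullback along the $i$-th coordinate, and put
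\[
\mu_n=\int_x\frac{\eta_x^{\,n}}{n!}.
\]
This is an $(n-2)$-form on $\cM_g$ with values in $\Lambda^nH$, and $\mu_3$ has values in $U$. Let $\cA_r$ be the free graded-commutative algebra on
\[
(H^\vee)^{\oplus r}\oplus U^\vee \ \text{ in degree }1,\qquad (\Lambda^nH)^\vee\ \text{ in degree }n-2\quad(4\le n\le 2g).
\]
Substituting the forms $\eta_i$ and $\mu_n$ into an invariant element gives an algebra map $\Psi\colon\cA_r^G\to A^*(\cC_g^r)$.

\begin{mainthm}\label{thm:B}
Let $g\ge3$ and $r\ge0$. The image of $\Psi$ is $\tR^*(\cC_g^r)$, and $\Psi$ is injective in all degrees $2d$ with $d\le g-1$.
\end{mainthm}

The invariant theory of $\cA_0$ is stable only for $3d\le g$. For $r=0$, about two thirds of the range of Theorem~\ref{thm:B} thus consists of degrees in which the answer depends on the genus. The dimensions are nevertheless given by a single formula.

\begin{mainthm}\label{thm:C}
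Let $g\ge3$, $r\ge0$ and $d\le g-1$. Then $\dim\tR^{2d}(\cC_g^r)$ is the coefficient of $t^{2d}$ in
\[
\int_{\mathrm{USp}(2g)}\det(1+t\gamma)^{r-1}\prod_{n=3}^{2g}\det\bigl(1-(-t)^{n-2}\Lambda^n\gamma\bigr)^{(-1)^{n-1}}\,d\gamma ,
\]
where $d\gamma$ is the Haar probability measure.
\end{mainthm}

The case $d=1$ of these results is \cite[Theorem~D]{JL}. The form $\mu_3$ is, up to a constant, the differential of Harris' harmonic volume \cite{Har}; it was used by Kawazumi \cite{Kaw} to represent tautological classes by canonical forms. Theorem~\ref{thm:B} shows in particular that the Kawazumi--Morita algebra $(\Lambda^*U^\vee)^G$ embeds into $A^*(\cM_g)$ up to degree $2g-2$. For the powers of its element of degree two, non-vanishing up to the top degree is due to Gao and Zhang \cite{GZ} and to Hain \cite{Hain}.

The proof of injectivity has three steps. First, we continue a relation holomorphically to a product of two copies of Teichm\"uller space, in the spirit of simultaneous uniformization. There the mapping class group acts on each copy separately. Second, we let the Torelli group act on one copy and extract leading terms. This replaces the forms $\mu_n$ by algebraic expressions in the periods. Third, we show that these expressions satisfy no relation, using a lemma on nilpotent tuples of matrices.

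The second step uses the description of separating twists in the Magnus representation by an equivariant intersection pairing, as in \cite{Suz,CF1}. The representations that appear there are those found by Asada and Nakamura \cite{AN} in the images of the Johnson homomorphisms.

\subsection{Future directions}

We do not determine the rings in degrees $2d\ge 2g$. On $\cM_g$ the range of Theorems~\ref{thm:A} and~\ref{thm:B} can be improved by at most a factor three. Indeed, $\cA_0^G$ is non-zero in every even degree, while $\cM_g$ has dimension $3g-3$.

Nor do we determine the relations in cohomology. Theorem~\ref{thm:A} does tie that problem to the question in \cite{JL} about generators of the ideal of exact tautological forms. If one collapses a non-loop edge with an unmarked endpoint, then the form of a graph changes by an exact form; the first example is the Levi form of the Kawazumi--Zhang invariant. By Theorem~\ref{thm:A}, for $d\le g-1$ these differences span the exact tautological $2d$-forms if and only if edge collapses and theta relations account for all relations in cohomology in degree $2d$.

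\subsection{Overview of the paper}

Section~\ref{sec:prelim} introduces the forms $\eta$ and $\mu_n$, and Section~\ref{sec:inv} compares graphs with invariants. The first two steps of the proof of injectivity occupy Sections~\ref{sec:two}--\ref{sec:lin}. Section~\ref{sec:tri} contains the lemma on matrices. The proofs of the main results are completed in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma$ be a closed oriented surface of genus $g$. Put $L=H_1(\Sigma,\Z)$ and $H=L\otimes\R$, with intersection form $\pair{\cdot,\cdot}$ and symplectic bivector $\Omega\in\Lambda^2H$. Forms with values in $\Lambda^*H$ are multiplied in the graded tensor product, so that an $H$-valued $1$-form is even. We write $\pm$ for signs that depend only on degrees and on orientation conventions.

Let $\cX\to\cT$ be the universal curve over Teichm\"uller space. Forms on $\cC_g^r$ are the forms on the fiber power $\cX^r$ that are invariant under the mapping class group. We fix a smooth trivialization $\cX=\cT\times\Sigma$ compatible with the marking. Let $\wt\Sigma\to\Sigma$ be the maximal abelian cover, with deck group $L$, and put $\wt\cX=\cT\times\wt\Sigma$.

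For $s\in\cT$ let $F_s\subset H_\C$ be the annihilator of the holomorphic $1$-forms. These Lagrangian subspaces form a holomorphic bundle. The Jacobian at $s$ is $H_\C/(F_s+L)=H/L$. Lift the map $x\mapsto(2g-2)x-K$ from $H/L$ to $H$, and divide by $2g-2$. We obtain a function
\[
\beta\colon\wt\cX\to H,\qquad \beta(s,v\cdot x)=\beta(s,x)+v\quad(v\in L),
\]
which is holomorphic modulo $F_s$. Hence $\bar\partial\beta$ has values in $F_s$. We define $\eta=d\beta$. This form descends to $\cX$ and is equivariant for the mapping class group. The forms $\mu_n$ are closed, and we have $\mu_0=\mu_1=0$ and $\mu_2=\pm\Omega$.

In Betti coordinates $b\in H/L$ one has $2\omega_0=\pair{db,db}$; see \cite[Section~2]{CGHX}. Comparing with \eqref{eq:betti}, we find that the form associated to $\pi_{ij}$ is $\pair{\eta_i,\eta_j}$.

\begin{lem}\label{lem:pi}
For $i,j\ne x$ the following identities hold in the algebras $\cF_r$:
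\begin{gather*}
\int_x\pi_{xi}=0,\qquad \int_x\pi_{xi}\pi_{xj}=-\pi_{ij},\qquad \int_x\pi_{xx}=2g,\\
\int_x\pi_{xx}\pi_{xi}=0,\qquad \int_x\pi_{xx}^2=\frac{g}{g-1}\,e_1^A .
\end{gather*}
\end{lem}

\begin{proof}
The rules \eqref{eq:rules} give $\int_xq_x=-1$, $\int_xq_x^2=0$ and $\int_xq_xh_{xi}=q_i$. Now expand the integrands, using $\pi_{xx}=-2g\,q_x+e_1^A/(4g-4)$.
\end{proof}

\begin{lem}\label{lem:johnson}
We have $\mu_3=dB$ for a function $B\colon\cT\to U$. For $\psi$ in the Torelli group the function $\psi^*B-B$ is constant, and these constants form a Zariski dense subgroup of $U$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:pi} we have $\pair{\int_x\pi_{xx}\eta_x,\eta_i}=0$. The values of $\eta_i$ on the vectors tangent to any one fiber span $H$. Hence $\int_x\pi_{xx}\eta_x=0$, which says that $\mu_3$ has values in $U$. Since $\cT$ is contractible, $\mu_3$ has a primitive $B$. The Torelli group preserves $\mu_3$, so it changes $B$ by constants.

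The constant $\psi^*B-B$ is the integral of $\pm\eta^3/6$ over the mapping torus of $\psi$. Choose a section of the mapping torus. If we replace $\eta$ by the differential of the Abel--Jacobi map based at this section, then the integral is the Johnson homomorphism of the resulting pointed mapping class \cite{CF2}. The image of that homomorphism is $\Lambda^3L$ \cite{Joh}. The two $1$-forms differ by a form pulled back from the base, so the two integrals agree modulo $\Omega\wedge H$. The lemma follows.
\end{proof}

\section{Graphs and symplectic invariants}\label{sec:inv}

\begin{prop}\label{prop:rho}
The map $\Psi$ factors as a surjection $\cA_r^G\to\cF_r/\Theta_r$ followed by the natural map $\cF_r/\Theta_r\to\tR^*(\cC_g^r)$.
\end{prop}

\begin{proof}
We use the two fundamental theorems for the symplectic group \cite[Chapter~VI]{Weyl}. They say that the multilinear invariants of $H$ are spanned by products of pairings, and that all relations come from the Pfaffian of $2g+2$ vectors. Let $\Lambda_N$ be the exterior algebra on $(H^\vee)^{\oplus N}$, and let $p_{ij}=p_{ji}$ be the quadratic invariant that pairs the summands $i$ and $j$. Passing from tensors to $\Lambda_N$, we see that $\Lambda_N^G$ is the polynomial ring in the $p_{ij}$ modulo the coefficients of $(\sum m_im_jp_{ij})^{g+1}$. So $p_{ij}\mapsto\pi_{ij}$ defines a map $\Lambda_N^G\to\cF_N/\Theta_N$.

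Let $\Lambda_{r,u}\subset\Lambda_{r+u}$ be the part of degree at least three in each of the last $u$ summands. The sum over $u\ge 0$ of the $S_u$-coinvariants of $\Lambda_{r,u}$ is the algebra $\cA_r'$ defined like $\cA_r$, but with $\Lambda^3H$ in place of $U$. Integration over the last $u$ coordinates therefore gives a map $(\cA_r')^G\to\cF_r/\Theta_r$. Since $\pi_{ij}$ is realized by $\pair{\eta_i,\eta_j}$, it lifts the substitution of the forms $\eta_i$ and $\mu_n$.

The kernel of the surjection $(\cA'_r)^G\to\cA_r^G$ is spanned by the monomials in which some unmarked index $x$ occurs only through a factor $p_{xx}p_{xi}$. By Lemma~\ref{lem:pi} these monomials map to zero. This gives the required factorization.

For surjectivity, consider in each $\cF_r$ the span of all fiber integrals of monomials in the $\pi_{ij}$. These spans are stable under products, pullbacks and fiber integrals. By Lemma~\ref{lem:pi} they contain $e_1^A$, hence $q_i$, hence $h_{ij}$. So they are all of $\cF_r$. The same lemma allows us to remove every unmarked index that occurs at most twice.
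\end{proof}

It remains to show that $\Psi$ is injective in degrees up to $2g-2$. From now on all vector spaces and groups are complexified, without change of notation. In Sections~\ref{sec:two}--\ref{sec:lin} we fix an element
\[
0\ne f\in\cA_r^G\ \text{ of degree }2d\le 2g-2\ \text{ with }\ \Psi(f)=0 .
\]
We will reach a contradiction in Section~\ref{sec:proof}.

\section{Two copies of Teichm\"uller space}\label{sec:two}

A bar over a complex manifold denotes the conjugate manifold. For all $(s,s')\in\cT\times\overline\cT$, the Riemann bilinear relations give $H=F_s\oplus\overline{F_{s'}}$. Let $P$ be the projector with kernel $F_s$ and image $\overline{F_{s'}}$, and put $P'=1-P$. Likewise let $\Pi$ be the projector on $\Lambda^3H$ with kernel $\Lambda^2F_s\wedge H$ and image $\Lambda^2\overline{F_{s'}}\wedge H$. All three are holomorphic functions on $\cT\times\overline\cT$. The projector $\Pi$ is a polynomial in the action of $P-P'\in\mathfrak{sp}(H)$, so it commutes with the equivariant projection $\Lambda^3H\to U$.

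The function $P\beta(s,x)+P'\beta(s',x')$ is holomorphic on $\wt\cX\times\overline{\wt\cX}$, because $\bar\partial\beta$ has values in $F_s$ and $\beta$ is real. Let $\hat\eta$ be its differential. This holomorphic $1$-form is invariant under the diagonal action of $L$. The quotient by that action is a bundle over $\cT\times\overline\cT$ with fiber
\[
Y=(\wt\Sigma\times\wt\Sigma)/L .
\]
For a $2$-cycle $Z$ in $Y$ we put
\[
\hat\mu_n(Z)=\int_Z\frac{\hat\eta^{\,n}}{n!},\qquad \hat\mu(Z)=\sum_n\hat\mu_n(Z).
\]
The fibers have complex dimension two. So contracting $\hat\eta^{\,n}$ with three vertical vectors gives zero, and contracting it with two gives a horizontal form of type $(n-2,0)$. By Stokes' theorem, $\hat\mu_n(Z)$ depends only on the class of $Z$ in $H_2(Y)$. It is closed and of type $(n-2,0)$, and hence holomorphic on $\cT\times\overline\cT$.

On $\wt\cX^r\times\overline{\wt\cX^r}$ we have in addition the pullbacks $\hat\eta_1,\dots,\hat\eta_r$ of $\hat\eta$. We say that a class $Z\in H_2(Y)$ is \emph{admissible} if
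\begin{equation}\label{eq:adm}
f\bigl(\hat\eta_1,\dots,\hat\eta_r;\hat\mu_3(\Delta),\hat\mu_4(Z),\dots,\hat\mu_{2g}(Z)\bigr)=0
\end{equation}
on this manifold. Here $\Delta\in H_2(Y)$ is the class of the diagonal. The expression makes sense by the first part of the next lemma.

\begin{lem}\label{lem:cont}
We have $\hat\mu_3(\Delta)=d\bigl(\Pi B(s)+(1-\Pi)B(s')\bigr)$; in particular this form has values in $U$. The class $\Delta$ is admissible.
\end{lem}

\begin{proof}
For a connected complex manifold $M$, a holomorphic form on $M\times\overline M$ is determined by its pullback to the diagonal. The forms $\hat\eta_i$ and $\hat\mu_n(\Delta)$ pull back to $\eta_i$ and $\mu_n$.

The $(0,1)$-part of $\mu_3$ is a multiple of $\int\partial\beta\,(\bar\partial\beta)^2$, so it has values in $\Lambda^2F_s\wedge H$. It follows that $\Pi B(s)+(1-\Pi)B(s')$ is holomorphic. Its differential pulls back to $\mu_3$, which gives the first claim. For $Z=\Delta$ the left hand side of \eqref{eq:adm} pulls back to $\Psi(f)=0$, which gives the second.
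\end{proof}

\section{Separating twists}\label{sec:twists}

In this section we produce a large supply of admissible classes.

\subsection{The action on cycles}

Let $\gamma\subset\Sigma$ be a separating simple closed curve, and let $\wt\gamma$ be a lift to $\wt\Sigma$; this is again a closed curve. The Dehn twist about $\gamma$ has a natural lift $T_\gamma$ to $\wt\Sigma$, namely the product of the twists about all translates of $\wt\gamma$.

\begin{lem}\label{lem:twist}
If $Z$ is admissible, then so are the classes $(1\times T_\gamma)^{\pm1}Z$.
\end{lem}

\begin{proof}
The lift $T_\gamma$ determines a holomorphic automorphism of $\wt\cX$. It preserves $F_s$, and changes $\beta$ by a constant $v\in H$. There is a diffeomorphism of $\Sigma$, equal to the identity near $\gamma$, that acts as $-1$ on $H$. Its lifts commute with $T_\gamma$ and change $\beta$ into $-\beta$ plus a constant. Hence $v=-v$, so $v=0$.

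Now pull back \eqref{eq:adm} by this automorphism or its inverse, acting on the second factor only. This preserves $\hat\eta$ and replaces $Z$ by $(1\times T_\gamma)^{\pm1}Z$. It also preserves $\hat\mu_3(\Delta)$, since the same argument shows that the twist preserves $B$.
\end{proof}

Let $N=H_1(\wt\Sigma,\C)$. This is a finitely generated module over the group ring $\C[L]$, whose augmentation ideal we call $\fm$. In the group ring we write $L$ multiplicatively. The equivariant intersection pairing on $N$ is
\[
[y,z]=\sum_{v\in L}(y\cdot vz)\,v\in\C[L].
\]
It takes values in $\fm^2$. To see this, represent $y$ and $z$ by cellular cycles for the lifts of two dual one-vertex cell structures on $\Sigma$, each with $2g$ edges. Every loop in $\wt\Sigma$ projects to zero in $L$. So all coefficients of both cycles lie in $\fm$, and the claim follows by sesquilinearity.

Let $E$ be the space of coinvariants of $N\otimes_\C N$ under the diagonal action of $L$. Write $y\times z$ for the class of $y\otimes z$, and also for its image in $H_2(Y)$. We make $E$ an associative $\C[L]$-algebra without unit by
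\[
v(y\times z)=y\times vz,\qquad (y\times z)(y'\times z')=[z',y]\;y'\times z .
\]
Put $E^k=\fm^{k-2}E$ for $k\ge2$. Then $E^kE^l\subset E^{k+l}$, and each $E/E^k$ is finite dimensional.

Set $t_\gamma=\wt\gamma\times\wt\gamma$. We have $t_\gamma^2=0$. The cycle $(1\times T_\gamma)\Delta-\Delta$ is supported on the square of an annulus around $\wt\gamma$, and its class there is $\pm t_\gamma$. We choose the direction of the twists so that this sign is positive. Together with the Picard--Lefschetz formula, and for the appropriate choice of sign of the intersection pairing on $\wt\Sigma$, this gives
\begin{equation}\label{eq:PL}
(1\times T_\gamma)(\Delta+e)=\Delta+t_\gamma+e+t_\gamma e\qquad(e\in E).
\end{equation}
Let $\mathfrak t\subset E$ be the $\C$-linear span of all $t_\gamma$.

\begin{lem}\label{lem:filt}
We have $\hat\mu_n(e)=0$ for $e\in E^k$ and $n<k+2$.
\end{lem}

\begin{proof}
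For $y\in N$ put $\lambda(y)=\int_y\exp d(P\beta(s,x))$ and $\lambda'(y)=\int_y\exp d(P'\beta(s',x'))$. Then
\begin{equation}\label{eq:prod}
\hat\mu(y\times z)=\pm\lambda(y)\lambda'(z),\qquad \hat\mu(ve)=\exp(-dP\,v)\,\hat\mu(e).
\end{equation}
The second identity holds because translating $x'$ by $v$ adds $dP'v=-dP\,v$ to $\hat\eta$. The parts of form degree zero of $\lambda(y)$ and $\lambda'(y)$ vanish, since $y$ projects to zero in $H$. So $\hat\mu(e)$ has form degree at least two for all $e$, and each factor from $\fm$ raises this bound by one.
\end{proof}

In particular $\hat\mu$ factors through the nilpotent algebra $\overline E=E/E^{2g-1}$, and it makes sense to ask whether $\Delta+e$ is admissible for $e\in\overline E$.

\begin{prop}\label{prop:exp}
For every $e\in\mathfrak t$ the class $\Delta+(\exp e-1)$ is admissible.
\end{prop}

\begin{proof}
The elements $1+e$ of the unipotent group $1+\overline E$ for which $\Delta+e$ is admissible form a Zariski closed subset. By Lemmas~\ref{lem:cont} and~\ref{lem:twist} and Equation~\eqref{eq:PL}, this subset contains the group generated by the $1+t_\gamma$. The Zariski closure of that group is an algebraic subgroup, and its Lie algebra contains the image of $\mathfrak t$.
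\end{proof}

\subsection{Leading terms}

For $\sigma\in\Lambda^2H$ put $D\sigma=d\bigl((\Lambda^2P)\sigma\bigr)$ and $D'\sigma=d\bigl((\Lambda^2P')\sigma\bigr)$. Since the kernel and image of $P$ are Lagrangian, we have $D\Omega=D'\Omega=0$.

We view $S^kH\otimes H\otimes H$ as the space of homogeneous polynomial maps $\zeta\mapsto X(\zeta)$ of degree $k$ from $H^\vee$ to $H\otimes H$. Define a linear map $\ell$ from this space to $k$-forms with values in $\Lambda^{k+2}H$ by
\[
\ell(v_1\cdots v_k\otimes x\otimes y)=(dP\,v_1)\cdots(dP\,v_k)\,Px\;P'y .
\]
Write $\iota_\zeta$ for contraction with $\zeta$, and embed $\Lambda^2H$ in $H\otimes H$ by $x\wedge y\mapsto x\otimes y-y\otimes x$. The Leibniz rule gives
\begin{equation}\label{eq:ell}
\ell(\iota_\zeta\sigma_1\otimes\iota_\zeta\sigma_2)=-D\sigma_1\,D'\sigma_2,\qquad \ell(\iota_\zeta\tau)=d\Pi\,\tau
\end{equation}
for $\sigma_1,\sigma_2\in\Lambda^2H$ and $\tau\in\Lambda^3H$. For the second identity one differentiates
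\[
\Pi(xyz)=Px\,Py\,Pz+P'x\,Py\,Pz+Px\,P'y\,Pz+Px\,Py\,P'z .
\]

Let $\fM_k$ be the space of those $X$ of degree $k$ for which $X(\zeta)$ lies in $\ker\zeta\otimes\ker\zeta$, and is symmetric if $k$ is even, and alternating with zero symplectic trace if $k$ is odd.

\begin{prop}\label{prop:lead}
Let $k\ge2$ and $X\in\fM_k$. There exists $e\in\mathfrak t\cap E^k$ with $\hat\mu_{k+2}(e)=\ell(X)$.
\end{prop}

\begin{proof}
Suppose first that $\gamma$ bounds a subsurface with standard generators $a_i,b_i$, and put $\Omega_\gamma=\sum a_i\wedge b_i$. The part of form degree one of $\lambda(\wt\gamma)$ is $\pm d$ of the function $\frac12\int_{\wt\gamma}P\beta\wedge d(P\beta)$. Along the curve with modulus $s$ the form $d(P\beta)$ is holomorphic, so this iterated integral is homotopy invariant. On $\prod[a_i,b_i]$ it equals $\sum Pa_i\wedge Pb_i$. Hence $\lambda(\wt\gamma)$ has leading term $\pm D\Omega_\gamma$. Likewise $\lambda'(\wt\gamma)$ has leading term $\pm D'\Omega_\gamma$.

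Now let $\gamma_1,\gamma_2$ bound disjoint one-holed tori, with bivectors $\Omega_1,\Omega_2$. Since $g\ge3$, their complement contains a curve that does not separate it; let $v\ne 0$ be its class. Join $\gamma_1$ to $\gamma_2$ in the complement by an arc that crosses this curve once, and twist the arc $m$ times about the curve. The band sum $\gamma^{(m)}$ along the twisted arc is a separating simple closed curve. For suitable lifts $\wt\gamma_1,\wt\gamma_2$, independent of $m$, it has a lift of class $\wt\gamma_1+v^m\wt\gamma_2$. Therefore $\mathfrak t$ contains
\[
t_{\gamma^{(m)}}-t_{\gamma_1}-t_{\gamma_2}=v^m(\wt\gamma_1\times\wt\gamma_2)+v^{-m}(\wt\gamma_2\times\wt\gamma_1)
\]
for all $m$. Taking finite differences in $m$, we find that
\[
e_0=(v-1)^{k-2}(\wt\gamma_1\times\wt\gamma_2)+(v^{-1}-1)^{k-2}(\wt\gamma_2\times\wt\gamma_1)\in\mathfrak t\cap E^k .
\]
By \eqref{eq:prod} and \eqref{eq:ell} we have $\hat\mu_{k+2}(e_0)=\pm\ell(X_0)$, where
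\[
X_0(\zeta)=\zeta(v)^{k-2}\bigl(\iota_\zeta\Omega_1\otimes\iota_\zeta\Omega_2+(-1)^k\iota_\zeta\Omega_2\otimes\iota_\zeta\Omega_1\bigr).
\]
Note that $X_0\in\fM_k$. We may move the configuration by any mapping class, and $\Sp(L)$ is Zariski dense in $G$. So the proposition holds for all $X$ in the $G$-module generated by $X_0$. It suffices to show that this module and $\ker\ell\cap\fM_k$ together span $\fM_k$.

Let $\cQ$ be the homogeneous bundle with fibers $\ker\zeta/\C\,\iota_\zeta\Omega$ on the projective space of lines in $H^\vee$. The space $\fM_k$ maps to the sections of $S^2\cQ(k)$ if $k$ is even, and to the sections of the traceless part $\Lambda^2_0\cQ(k)$ if $k$ is odd. These homogeneous bundles are irreducible. By the Borel--Weil theorem their spaces of sections are irreducible $G$-modules. The image of $X_0$ is non-zero, because $\iota_\zeta\Omega_1$, $\iota_\zeta\Omega_2$ and $\iota_\zeta\Omega$ are independent for general $\zeta$.

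Finally, suppose that $X\in\fM_k$ maps to zero. Then
\[
X=\iota_\zeta\Omega\otimes W+(-1)^kW\otimes\iota_\zeta\Omega
\]
for a polynomial map $W\colon H^\vee\to H$. In the symmetric case this holds since $W$ is unique and regular away from the origin, and in the alternating case it holds by exactness of the Koszul complex. As $D\Omega=D'\Omega=0$, we get $\ell(X)=0$.
\end{proof}

\section{Linearization}\label{sec:lin}

\begin{prop}\label{prop:multi}
There exist integers $a,b,c\ge0$ with $a+b+2c=2d$, and a non-zero $G$-invariant multilinear function
\[
\Phi\colon H^a\times(\Lambda^3H)^b\times(\Lambda^4H)^c\to\C,
\]
which gives the zero form on $\cT\times\overline\cT$ whenever its arguments of the three kinds are forms
\begin{equation}\label{eq:three}
dP\,v,\qquad d\Pi\,\tau,\qquad D\sigma_1\,D'\sigma_2+D\sigma_2\,D'\sigma_1 .
\end{equation}
Here $v\in H$, $\tau\in\Lambda^3H$ and $\sigma_1,\sigma_2\in\Lambda^2H$ may be chosen independently for each argument.
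\end{prop}

\begin{proof}
Call the generators in $(\Lambda^nH)^\vee$ with $n\ge4$ the higher generators. Among the terms of $f$, keep those in which the total degree of the higher generators is maximal. Among these, keep the terms with the fewest higher generators. We obtain a non-zero invariant $f'$.

Given $X_k\in\fM_k$ for $2\le k\le 2g-2$, choose $e_k\in\mathfrak t\cap E^k$ as in Proposition~\ref{prop:lead}. Apply Proposition~\ref{prop:exp} to $e=\epsilon\sum_kz^ke_k$, where $\epsilon,z\in\C$. By Lemma~\ref{lem:filt} and the inclusions $E^kE^l\subset E^{k+l}$, the form $\hat\mu_{k+2}(\Delta+\exp e-1)$ is a polynomial in $z$ of degree at most $k$. Its coefficient of $z^k$ is $\epsilon\,\ell(X_k)+O(\epsilon^2)$. We take the highest possible power of $z$ in \eqref{eq:adm}, and then the lowest possible power of $\epsilon$. This yields
\[
f'\bigl(\hat\eta_1,\dots,\hat\eta_r;\hat\mu_3(\Delta),\ell(X_2),\dots,\ell(X_{2g-2})\bigr)=0 .
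\]

Next we pull back this identity by a lift of an element of the Torelli group acting on the second factor, and by deck transformations of the marked points. The forms $\ell(X_k)$ do not change. The forms $\hat\eta_i$ change by $dP\,v_i$, and by Lemma~\ref{lem:cont} the form $\hat\mu_3(\Delta)$ changes by $d\Pi\,\tau$. By Lemma~\ref{lem:johnson}, the tuples $(v_1,\dots,v_r,\tau)$ that occur are Zariski dense in $H^r\oplus U$. The element $f'$ is homogeneous in the generators of degree one. Taking the part of top degree in $(v_1,\dots,v_r,\tau)$, we obtain
\begin{equation}\label{eq:linear}
f'\bigl(dP\,v_1,\dots,dP\,v_r;d\Pi\,\tau,\ell(X_2),\dots,\ell(X_{2g-2})\bigr)=0
\end{equation}
for all $v_i\in H$, $\tau\in U$ and $X_k\in\fM_k$.

The arguments in \eqref{eq:linear} depend linearly on independent parameters. So we may pass to a non-zero multihomogeneous component of $f'$ and polarize. This gives a non-zero invariant multilinear function on a product of copies of $H$, $U$ and the $\Lambda^nH$ with $n\ge 4$, which vanishes on the forms in \eqref{eq:linear}, now with independent parameters in each argument. In every argument with $n\ge5$ we compose it with the wedge product
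\[
H^{\otimes(n-3)}\otimes U\to\Lambda^nH\quad(n\text{ odd}),\qquad H^{\otimes(n-4)}\otimes\Lambda^4H\to\Lambda^nH\quad(n\text{ even}).
\]
Both maps are surjective. For the first, note that any five vectors of a symplectic basis include three that span an isotropic subspace. The space $\fM_{n-2}$ contains all maps
\[
\zeta(v_1)\cdots\zeta(v_{n-3})\,\iota_\zeta\tau\quad(\tau\in U),\qquad\text{resp.}\qquad
\zeta(v_1)\cdots\zeta(v_{n-4})\,(\iota_\zeta\sigma_1\otimes\iota_\zeta\sigma_2+\iota_\zeta\sigma_2\otimes\iota_\zeta\sigma_1).
\]
So by \eqref{eq:ell} the composite, which is non-zero, vanishes on the forms \eqref{eq:three} with $\tau\in U$. Finally we compose with the projection $\Lambda^3H\to U$, which commutes with $\Pi$.
\end{proof}

We now evaluate these forms on Schiffer variations. For $c\in H$ let $\xi_c\in\mathfrak{sp}(H)$ be the map $x\mapsto\pair{x,c}c$. It acts on $\Lambda^*H$ as a derivation. Fix a decomposition $H=V\oplus V'$ into Lagrangian subspaces.

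\begin{prop}\label{prop:test}
Let $c_1,\dots,c_d\in V$ and $c_1',\dots,c_d'\in V'$ be linearly independent. Put $\theta=\sum_j\xi_{c_j}dt_j$ and $\theta'=\sum_j\xi_{c_j'}dt_j'$, where the $dt_j,dt_j'$ are independent $1$-forms. Then $\Phi$ vanishes whenever its arguments are taken from the list
\begin{equation}\label{eq:list}
\begin{gathered}
\theta y,\quad \theta'x;\qquad x\wedge\theta\sigma,\quad y\wedge\theta'\sigma';\\
x\wedge\theta y\wedge\theta\sigma,\quad \theta\sigma\wedge\theta'\sigma',\quad y\wedge\theta'x\wedge\theta'\sigma',
\end{gathered}
\end{equation}
with $x\in V$, $y\in V'$, $\sigma\in\Lambda^2V'$ and $\sigma'\in\Lambda^2V$ chosen independently for each argument.
\end{prop}

\begin{proof}
The forms \eqref{eq:three} are pulled back from the variety of pairs of transverse Lagrangians $(\ker P,\operatorname{im}P)$. At the pair $(V',V)$, the maps $\xi_{c_j}$ and $\xi_{c'_j}$ define $2d$ tangent vectors. On their span we have $dP=-\theta+\theta'$. We claim that $\Phi$, applied to the forms \eqref{eq:three}, vanishes on this span.

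Let $\cY$ be the variety of Lagrangians $F$ together with $d$ independent vectors in $H/F$. It is homogeneous under $G$. Our data amount to a point of $\cY\times\cY$ with transverse Lagrangians, and the claim is a Zariski closed condition on such points. The derivative of the period map sends the Schiffer variation at a point $p$ of a curve to a non-zero multiple of the square of evaluation at $p$. Evaluations at $d\le g$ general points are independent in $H/F_s$. So by Proposition~\ref{prop:multi} the claim holds at some point of $\cY\times\cY$. We may change the markings of $s$ and $s'$ independently. Hence the claim holds on an orbit of $\Sp(L)\times\Sp(L)$, which is Zariski dense. This proves the claim.

On the given span we have
\[
dP\,y=-\theta y,\quad dP\,x=\theta'x,\quad d\Pi(x\wedge\sigma)=\pm x\wedge\theta\sigma,\quad d\Pi(y\wedge\sigma')=\pm y\wedge\theta'\sigma',
\]
and
\begin{gather*}
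D\sigma=0,\qquad D'\sigma=\theta\sigma,\qquad D\sigma'=\theta'\sigma',\qquad D'\sigma'=0,\\
D(x\wedge y)=\pm x\wedge\theta y,\qquad D'(x\wedge y)=\pm y\wedge\theta'x .
\end{gather*}
The last three entries of \eqref{eq:list} arise by taking $(\sigma_1,\sigma_2)$ to be $(\sigma,x\wedge y)$, $(\sigma,\sigma')$ and $(\sigma',x\wedge y)$.
\end{proof}

\section{Triangular tuples}\label{sec:tri}

This section is independent of the previous ones. Let $V$ be a complex vector space of dimension $g$, and let $I$ be a finite set with $s=|I|\le g-1$.

\begin{definition}
A tuple $(c_i,b_i)_{i\in I}$ in $V\times V^\vee$ is \emph{triangular} if the $c_i$ are independent, the $b_i$ are independent, and there is a total order on $I$ such that $b_i(c_j)=0$ for all $j\le i$.
\end{definition}

For such a tuple the matrices $c_i\otimes b_i$ are simultaneously strictly triangular, so that all traces of products of them vanish. The first half of the next proof shows that these traces generate all multilinear equations of the triangular tuples.

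\begin{prop}\label{prop:tri}
Let $\phi$ be a multilinear function of $(c_i,b_i)_{i\in I}$ that vanishes on all triangular tuples. Suppose that there are independent vectors $x_i\in V$ such that $\phi$ vanishes whenever $c_i=x_i$ for some $i$. Then $\phi=0$.
\end{prop}

\begin{proof}
Let $S$ be the ring of polynomial functions of $c=(c_i)_{i\in I}$. For $J\subset I$ let $B_J$ be the space of multilinear functions of $(b_i)_{i\in J}$. A \emph{cycle} is a cyclic permutation $C$ of a non-empty subset $|C|\subset I$. We put $w_C=\prod_{i\in|C|}b_i(c_{C(i)})$. Define a complex $\cK(J)$ of free $S$-modules by
\[
\cK_k(J)=\bigoplus S\otimes B_{J\setminus\bigcup|C_l|}\cdot[C_1]\wedge\dots\wedge[C_k].
\]
The sum runs over the sets of $k$ disjoint cycles in $J$, and the differential is the Koszul differential $[C]\mapsto w_C$. Write $\cK=\cK(I)$, so that $\phi\in\cK_0$.

\emph{Step 1: the fibers of $\cK$.} Let $\kappa$ be a field over $S$. Suppose that the $c_i$ with $i\in J$ are independent over $\kappa$, and extend them to a basis $(c_j)_{j\in J\sqcup R}$. Then $B_J\otimes\kappa$ has a basis of monomials $\prod_ib_i(c_{u(i)})$, indexed by the maps $u\colon J\to J\sqcup R$. The complex $\cK(J)\otimes\kappa$ is a direct sum over these maps. The summand of $u$ is the augmented chain complex of the simplex whose vertices are the cycles of $u$. So $\cK(J)\otimes\kappa$ has homology only in degree zero, with a basis given by the maps $u$ without cycles.

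In general, let the $c_i$ with $i\in I$ have rank $s-\rho$ over $\kappa$, and choose a maximal independent subset $J$. Filter $\cK\otimes\kappa$ by the number of cycles that are not contained in $J$. This number is at most $\rho$. So the graded pieces are sums of complexes $\cK(J')\otimes\kappa$ with $J'\subset J$, shifted by at most $\rho$. We conclude that $H_k(\cK\otimes\kappa)=0$ for $k>\rho$.

\emph{Step 2: the module $M=H_0(\cK)$ is torsion free.} Let $\fq\ne0$ be a prime ideal of $S$, and let $\rho$ be the corank of $c$ over its residue field. The locus of corank at least $\rho$ has codimension $\rho(g-s+\rho)$. Since $s<g$, it follows that $\operatorname{ht}\fq>\rho$. By Step~1, the complex $\cK_\fq$ is homotopy equivalent to a free complex of length at most $\rho$.

The complex $\cK$ is generically exact in positive degrees. Suppose that $\fq$ is minimal in the support of its homology in positive degrees. The acyclicity lemma \cite[Lemme~1.8]{PS} says that a finite free complex over a local ring, of length at most the depth and with homology of finite length in positive degrees, is exact in those degrees. This is a contradiction, so $\cK$ is a resolution of $M$. For each $\fq\neq0$, the Auslander--Buchsbaum formula now gives $\operatorname{depth}M_\fq\ge\operatorname{ht}\fq-\rho>0$. So $M$ has no non-zero associated prime.

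\emph{Step 3: $\phi$ is a boundary.} Fix independent vectors $c_i$, extend them to a basis, and fix a total order on $I$. Consider the linear space of all $(b_i)$ with $b_i(c_j)=0$ for $j\le i$. It contains an independent tuple: order the additional basis vectors after $I$, and let $b_i$ be dual to the successor of $c_i$. So independent tuples are dense in this space, and $\phi$ vanishes on it.

If $u$ has no cycles, then there is an order with $i<u(i)$ for all $i\in I$. Taking $b_i$ dual to $c_{u(i)}$, we see that the monomial of $u$ has coefficient zero in $\phi$. By Step~1, the module $M$ is locally free on the open set of independent $c$, and $\phi$ is zero in each of its fibers there. By Step~2, $\phi$ is zero in $M$.

Give $[C]$ degree one in $c_i$ for each $i\in|C|$, and let $\cK'\subset\cK$ be the direct summand of degree one in every $c_i$. Then $\phi$ is a boundary in $\cK'$.

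\emph{Step 4: conclusion.} In each term of $\cK'$, an index $i$ outside the cycles carries a linear function of $c_i$. Choose $\lambda_i\in V^\vee$ with $\lambda_i(x_i)=1$, so that $V^\vee=\C\lambda_i\oplus x_i^\perp$. Filter $\cK'$ decreasingly by the number of indices whose linear function lies in $x_i^\perp$. In the associated graded complex, $w_C$ is replaced by $w_C|_{c=x}\cdot\prod_{i\in|C|}\lambda_i$. So this complex is
\[
\bigoplus_{J\subset I}\ \cK(J)|_{c=x}\otimes B_{I\setminus J}\otimes\bigotimes_{i\notin J}x_i^\perp .
\]
By Step~1 it is exact in positive degrees. The last step $\cK''$ of the filtration is the term $J=\emptyset$, and it is concentrated in degree zero. Since $H_1(\cK'/\cK'')=0$, the map $\cK''\to H_0(\cK')$ is injective. The second hypothesis says that $\phi\in\cK''$. By Step~3 we obtain $\phi=0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}}\label{sec:proof}

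We show that the function $\Phi$ of Section~\ref{sec:lin} is zero. Identify $V'$ with $V^\vee$ by $b(c)=\pair{b,c}$. We refer to the arguments of $\Phi$ as \emph{entries}. An entry in $H$ or $\Lambda^3H$ has \emph{degree} one, and an entry in $\Lambda^4H$ has degree two, so that the degrees add up to $2d$.

An entry has \emph{type} $(p,q)$ if it lies in $\Lambda^pV\wedge\Lambda^qV'$, and its \emph{level} is then $p-q$. It is \emph{pure} if $p+q\ge3$ and $pq=0$. By invariance under the torus that scales $V$ and $V'$, the function $\Phi$ vanishes unless the levels add up to zero. We only consider such choices of types.

\begin{lem}\label{lem:nopure}
The function $\Phi$ vanishes if no entry is pure.
\end{lem}

\begin{proof}
The seven expressions in \eqref{eq:list} have exactly the seven types that are not pure. Fix the types of the entries, and take the corresponding expressions. The level of each expression is the number of symbols $\theta$ minus the number of symbols $\theta'$. So $\theta$ and $\theta'$ each occur $d$ times in total.

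Number the occurrences of $\theta$ as $\theta\sigma_1,\dots,\theta\sigma_s,\theta y_{s+1},\dots,\theta y_d$. Let $(c_i,b_i)_{i\le s}$ be a triangular tuple, and extend the $c_i$ to independent vectors $c_1,\dots,c_d$. Choose $c_i^*\in V'$ with $c_i^*(c_j)=\delta_{ij}$, and put $\sigma_i=c_i^*\wedge b_i$ and $y_j=c_j^*$. Then
\[
\theta y_j=c_j\,dt_j,\qquad \theta\sigma_i=(c_i\wedge b_i)\,dt_i+\sum_jb_i(c_j)\,(c_i^*\wedge c_j)\,dt_j .
\]
By triangularity, only the terms $(c_i\wedge b_i)\,dt_i$ and $c_j\,dt_j$ contribute to the coefficient of $dt_1\cdots dt_d$. We treat $\theta'$ in the same way, with $V$ and $V'$ exchanged. Proposition~\ref{prop:test} then shows that $\Phi$ vanishes if in \eqref{eq:list} we make the replacements
\[
\theta\sigma_i\mapsto c_i\wedge b_i,\qquad \theta y_j\mapsto c_j,\qquad \theta'\sigma_i'\mapsto c_i'\wedge b_i',\qquad \theta'x_j\mapsto c_j',
\]
provided that the tuples $(c_i,b_i)$ and $(c_i',b_i')$ are triangular. By continuity all remaining vectors are arbitrary. We take them to be general.

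First fix a triangular tuple $(c_i,b_i)$, and view $\Phi$ as a function of the $(c_i',b_i')$. The entry that contains $c'_i\wedge b_i'$ has a further factor in $V'$. This is a free vector $y$ in types $(1,2)$ and $(1,3)$, and one of the $b_j$ in type $(2,2)$. These factors are independent, and $\Phi$ vanishes when $c_i'$ equals its factor. Since $d\le g-1$, Proposition~\ref{prop:tri} applies. So $\Phi$ vanishes for all $(c_i',b_i')$.

Next fix a general tuple $(c_i',b_i')$, and view $\Phi$ as a function of the $(c_i,b_i)$. The entry that contains $c_i\wedge b_i$ has a further factor in $V$, which is a free vector $x$ or one of the $b_j'$. By Proposition~\ref{prop:tri} again, $\Phi$ vanishes for all $(c_i,b_i)$. The tuples of entries obtained in this way span the tensors of the given types.
\end{proof}

\begin{lem}\label{lem:pure}
The function $\Phi$ vanishes identically.
\end{lem}

\begin{proof}
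We use induction on the number $m$ of pure entries. The case $m=0$ is Lemma~\ref{lem:nopure}. Fix types with $m\ge1$. Let $I$ be the set of positions of type $(2,1)$ or $(3,1)$, and let $I'$ be the set of positions of type $(1,2)$ or $(1,3)$.

After exchanging $V$ and $V'$ if necessary, we may assume that there is a pure entry of positive level and that $|I|\le d-1$. Indeed, if pure entries of both signs occur, then $|I|+|I'|\le 2d-2$. Suppose instead that all pure entries have positive level. Then the sum of the positive levels exceeds $|I|$. This sum equals the sum of the absolute values of the negative levels. Each of these is at most the degree of its entry, so their sum is at most $2d-|I|$. Hence $|I|<d$.

Choose a pure entry of positive level, and write it as $w\wedge c$ with $c\in V$. Write the entries at $i\in I$ as $w_i\wedge c_i\wedge b_i$, where $w_i$ is a general decomposable element of $V$ or $\Lambda^2V$. Fix all other entries. Apply Proposition~\ref{prop:tri} with $x_i$ a factor of $w_i$. It shows that we may assume $(c_i,b_i)_{i\in I}$ to be triangular.

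Extend the $b_i$ to a basis $(b_j)_{j\in I\sqcup R}$ of $V'$, with dual basis $(e_j)$ of $V$. Since $|I|\le g-2$, we have $|R|\ge2$. Triangularity says that $c_i$ is a combination of the $e_j$ with $j<i$ or $j\in R$. By multilinearity we may therefore assume that $c=e_{i_1}$ and $c_i=e_{u(i)}$, where $u(i)<i$ or $u(i)\in R$. The sequence $i_1$, $i_2=u(i_1),\dots$ has distinct terms and ends at some $i_{k+1}\in R$, with $k\ge0$. Choose $i_0\in R$ different from $i_{k+1}$, and use $i_0$ as a label for the position of the entry $w\wedge c$.

Call the present tuple of entries $\Xi_0$. We construct tuples $\Xi_l$ for $0\le l\le k$, each with $m$ pure entries, such that:
\begin{itemize}
\item the entry at $i_l$ is pure and has a factor $e_{i_{l+1}}$;
\item the entries of type $(2,1)$ or $(3,1)$ are those at the other positions $i\in I\cup\{i_0\}$, and the factor from $V'$ at such a position is $b_i$;
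\item the entries at $i_{l+1},\dots,i_k$ are those of $\Xi_0$.
\end{itemize}
Given $\Xi_l$, replace the factor $e_{i_{l+1}}$ at position $i_l$ by $b_{i_l}$. This gives a tuple $\Xi'$ with $m-1$ pure entries. Let $\xi\in\mathfrak{sp}(H)$ be the map that sends $b_{i_l}$ to $e_{i_{l+1}}$ and $b_{i_{l+1}}$ to $e_{i_l}$, and kills $V$ and the other $b_j$. Invariance gives $\Phi(\xi\,\Xi')=0$.

By induction, the only terms of $\xi\,\Xi'$ that can contribute are those in which an entry becomes pure. These come from entries of type $(2,1)$ or $(3,1)$. The term from position $i_l$ is $\Xi_l$. If $l<k$ there is exactly one other such term, from position $i_{l+1}$. We define it to be $\Xi_{l+1}$; it has the required properties, and $\Phi(\Xi_l)=-\Phi(\Xi_{l+1})$. If $l=k$ there is no other such term, because $i_{k+1}\notin I\cup\{i_0\}$. Hence $\Phi(\Xi_k)=0$, and so $\Phi(\Xi_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
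Suppose that $\Psi$ kills a non-zero element of degree $2d\le2g-2$. Then Proposition~\ref{prop:multi} gives a non-zero function $\Phi$, contradicting Lemma~\ref{lem:pure}. So $\Psi$ is injective in these degrees. By Proposition~\ref{prop:rho}, the map $\Psi$ is a composition of two surjections
\[
\cA_r^G\longrightarrow\cF_r/\Theta_r\longrightarrow\tR^*(\cC_g^r).
\]
Both are therefore bijective in degrees up to $2g-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We have $\Lambda^3H\cong U\oplus H$. So the integrand is the graded trace of $\gamma$ on $\cA_r$, and its integral is the Hilbert series of $\cA_r^G$. The result now follows from Theorem~\ref{thm:B}.
\end{proof}

\end{document}
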